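# Strong symmetries of bosonic atoms coupled to a cavity: Exact critical points and a complete count of steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong symmetry guarantees several steady states, but it fixes neither their number nor their nature. We determine both for a chain of bosons in a lossy cavity, starting from the full master equation and without a photon cutoff. We first prove that any finite matter system coupled to a cavity quadrature has exactly the steady states that its strong symmetries require. For ideal bosons on an open chain of even length, this gives one steady state per momentum sector. We then prove that these exact steady states undergo a self-organization transition as the atom number grows, and we obtain the critical coupling and the photon number of every sector. Quantum trajectories freeze into a single sector for almost all parameters. Every nonzero on-site interaction $U$ leaves a unique steady state. For small $U$, the Liouvillian gap is asymptotic to a strictly positive multiple of $U^2$, at arbitrary cavity coupling and loss rate.

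---

In a system governed by a Lindblad equation, an operator that commutes with the Hamiltonian and with all jump operators generates a strong symmetry. Each of its sectors evolves separately, so the system retains a memory of its initial state [1,2]. Symmetry gives only a lower bound on the number of steady states. Matter coupled to a lossy cavity through a non-Hermitian operator, for example, can have many more steady states than symmetry sectors [3].

Halati, Sheikhan and Kollath identified a strong symmetry of ideal lattice bosons in a cavity [4]. They found that the self-organization threshold depends on the sector, that single trajectories select one sector, and that an interaction $U$ restores a unique steady state on a time scale close to $1/U^2$. Their evidence consists of numerical results for up to five atoms on ten sites, an expansion in the hopping, and a mean-field theory with a thermal ansatz [5]. Approximate strong symmetries of this model were later used to control atomic correlations [6].

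The rigorous results known to us do not settle these questions. The classical commutant criterion for uniqueness presupposes a faithful steady state [7]. Criteria based on the effective Hamiltonian avoid this assumption [8,9], but require one to determine an algebra or its invariant subspaces, here in infinite dimension. Commutant criteria have recently been applied to pseudomode models of thermal baths and to a two-atom Dicke model [10]. Mean-field thresholds of open Dicke models are well known [11], and the mean-field dynamics is exact when the atom number diverges at fixed time [12]. The steady state involves the opposite order of limits. Dissipative freezing [13] has a general finite-dimensional theory [14], in which one must still show that the sectors of a given model emit distinguishable light.

In this work we classify the steady states at all cavity parameters and prove that the transition occurs in the exact steady state, with an explicit threshold in every sector. We also prove dissipative freezing, uniqueness for all $U\neq0$, and the $U^2$ law. The proofs are given in the Supplemental Material.

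We consider $N$ bosons on an open chain of $L=2M$ sites, the geometry simulated in Ref. [4]. With $\hbar=1$ and $\kappa=\Gamma/2$,

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\kappa\left(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a\right),\qquad
H=\delta\,a^\dagger a-\Omega(a+a^\dagger)\Delta+h. \tag{1}
$$

The atomic operators are

$$
\Delta=\sum_l(-1)^ln_l,\qquad h=H_{\rm kin}+UD,\qquad
H_{\rm kin}=-J\sum_{l=1}^{L-1}(b_l^\dagger b_{l+1}+{\rm H.c.}),\qquad D=\frac12\sum_ln_l(n_l-1). \tag{2}
$$

Throughout, $J,\Omega,\Gamma>0$, while $\delta$ and $U$ are real.

For $k_j=\pi j/(L+1)$, $j=1,\dots,M$, introduce modes on the even and odd sites,

$$
e_j=\frac{2}{\sqrt{L+1}}\sum_{l\ \rm even}\sin(k_jl)\,b_l,\qquad
o_j=\frac{2}{\sqrt{L+1}}\sum_{l\ \rm odd}\sin(k_jl)\,b_l .
$$

Each pair defines a spin with $S_j^x=(e_j^\dagger e_j-o_j^\dagger o_j)/2$ and $S_j^z=-(e_j^\dagger o_j+o_j^\dagger e_j)/2$. Its length is $m_j/2$, where $m_j=e_j^\dagger e_j+o_j^\dagger o_j$. Then

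$$
\Delta=2\sum_jS_j^x,\qquad H_{\rm kin}=\sum_j\omega_jS_j^z,\qquad \omega_j=4J\cos k_j . \tag{3}
$$

The frequencies $\omega_j$ are positive and distinct. At $U=0$ the occupations $K=(m_1,\dots,m_M)$ label the sectors of Ref. [4]. We denote the sector projectors by $P_K$.

The spectrum and gap of $\mathcal L$ refer to a space of *regular* operators, defined in Sec. A. This space is dense in the trace class. It contains all steady states, all states with bounded photon number, and all products of an atomic state with a coherent state. A state is *faithful* if it has trivial kernel.

*Steady states and critical points.* The first result does not depend on the lattice model.

**Theorem 1.** *Let $h$ and $\Delta$ in Eq. (1) be any Hermitian operators on a finite-dimensional space. Decompose this space into orthogonal subspaces $V_\alpha$ on which the pair acts irreducibly, as $(h_\alpha,\Delta_\alpha)$.*

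*(a) Each $V_\alpha$, together with the cavity, carries exactly one steady state. It is faithful if $\dim V_\alpha\ge2$.*

*(b) The $(\alpha,\beta)$ block of $\mathcal L$ has an eigenvalue $i\theta$ with real $\theta$ if and only if $(h_\alpha+\theta,\Delta_\alpha)$ is unitarily equivalent to $(h_\beta,\Delta_\beta)$. This eigenvalue is then simple in the block. The real parts of all other eigenvalues are negative and bounded away from zero.*

*In particular, $\dim\ker\mathcal L$ equals the dimension of the commutant of $\{h,\Delta\}$.*

Steady states beyond symmetry, such as those of Ref. [3], therefore cannot occur for a Hermitian coupling. For ideal bosons the count is as follows.

**Theorem 2.** *Let $U=0$ and $N\ge1$. Each of the $\binom{N+M-1}{N}$ sectors has exactly one steady state $\rho_K$, which is faithful on that sector. Every initial state $\rho$ converges in trace norm to $\sum_K{\rm tr}(P_K\rho)\,\rho_K$. The convergence is exponential if $\rho$ is regular.*

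Our main result determines the phase of each $\rho_K$. The long-time limit is taken first, and no factorization or thermal ansatz is made.

**Theorem 3.** *Let $U=0$ and $\delta\ne0$. Fix $L$ and $g=\Omega\sqrt N$, and let $N\to\infty$ through sectors with $m_j/N\to f_j$. Define*

$$
g_c^2=\frac{J\,(\delta^2+\Gamma^2/4)}{|\delta|\,\sum_jf_j/\cos k_j}. \tag{4}
$$

*Set $q_*=0$ for $g\le g_c$. For $g>g_c$, let $q_*$ be the unique positive solution of*

$$
4g^2|\delta|\sum_j\frac{f_j}{\sqrt{\omega_j^2+q_*^2}}=\delta^2+\Gamma^2/4 . \tag{5}
$$

*Then, in the exact steady states $\rho_K$,*

$$
\frac{a^\dagger a}{N}\longrightarrow\frac{\delta^2+\Gamma^2/4}{16\,g^2\delta^2}\;q_*^2 \tag{6}
$$

*in probability and in all moments.*

Every sector thus has a continuous transition, and $g_c^2$ is proportional to the harmonic mean of the occupied excitation frequencies. For a single occupied pair of modes, Eq. (4) reduces to the mean-field Dicke threshold [11]. Normal and self-organized steady states coexist at the same parameters precisely when

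$$
\cos k_M<\frac{g^2|\delta|}{J(\delta^2+\Gamma^2/4)}\le\cos k_1 .
$$

The proof starts from an exact sum rule. With $a=(x+ip)/\sqrt2$ and $\delta\neq0$, every steady state of Eq. (1) satisfies

$$
\big\langle(\delta p-\kappa x)^2\big\rangle=\tfrac12(\delta^2+\kappa^2). \tag{7}
$$

One quadrature keeps exactly its vacuum fluctuations, whatever the atoms do. We propagate this bound to the atomic fluctuations, which confines the state to the mean-field fixed points. A second identity shows that vacuum noise removes all weight from the unstable fixed points.

*Dissipative freezing.* Let $\rho_c(t)$ be the state conditioned on the photon-counting record up to time $t$.

**Theorem 4.** *Let $U=0$, and fix $L$, $N$ and $J$. For $(\delta,\Gamma,\Omega)$ outside a closed set of measure zero, the following holds for every initial state $\rho$. Almost surely there is a sector $K$ such that ${\rm tr}[P_K\rho_c(t)]\to1$. The sector $K$ is selected with probability ${\rm tr}(P_K\rho)$.*

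The reason is that, outside this set, all sectors have different stationary photon numbers. The count rate alone then reveals every occupation $m_j$.

*Breaking the symmetry by interactions.* The interaction removes the entire degeneracy, at any strength.

**Theorem 5.** *Let $N\ge2$, and let $L\ge4$ be even.*

*(a) For every $U\ne0$ there is a unique steady state. It is faithful and attracts every initial state, exponentially fast if that state is regular.*

*(b) There is a generator $W$ of an irreducible Markov chain on the sectors such that, for $\tau>0$,*

$$
\lim_{U\to0}\rho(\tau/U^2)=\sum_K\big(e^{\tau W}\mathbf p\big)_K\,\rho_K,\qquad \mathbf p_K={\rm tr}[P_K\rho(0)]. \tag{8}
$$

*For $K'\neq K$, the rate $W_{K'K}$ is positive if and only if $P_{K'}DP_K\ne0$. The Liouvillian gap is $\gamma_2U^2+o(U^2)$, where $\gamma_2>0$ is the gap of $W$.*

Reduction to slow classical dynamics is a familiar consequence of perturbation theory [15]. The new point in (b) is that no allowed rate vanishes at any value of $\delta$, $\Gamma$ or $\Omega$. The exponent is therefore exactly two. The fits in Ref. [4], made at large loss rate, gave values between 1.73 and 1.97.

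The geometry matters in (a). On a ring, or on an open chain of odd length, a reflection about a lattice site commutes with $h$ and $\Delta$. Theorem 1 then gives several steady states for every $U$. Uniqueness thus holds for the chain simulated in Ref. [4], but not for the periodic chain with which the model is introduced there.

To summarize, the steady states of Eq. (1) are classified by two atomic operators. For the bosonic chain this yields one steady state per sector at $U=0$ and a single steady state otherwise, and the thresholds of the sectors are given by Eq. (4). Theorem 3 concerns large filling at fixed length. We have not treated $L,N\to\infty$ at fixed filling, where the generalized Gibbs ansatz of Ref. [4] remains unproved. We also leave open whether freezing actually fails anywhere on the exceptional set in Theorem 4.

---

# Supplemental Material

## A. Spectral theory without a photon cutoff

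Here $h$ and $\Delta$ are arbitrary Hermitian matrices. Write $\hat n=a^\dagger a$ and $z=\kappa+i\delta$. The matrices $\rho_{mn}={\rm tr}_{\rm cav}(a^{\dagger n}a^m\rho)$ obey

$$
\dot\rho_{mn}=-(mz+n\bar z)\rho_{mn}-i[h,\rho_{mn}]+i\Omega[\Delta,\rho_{m+1,n}+\rho_{m,n+1}]+i\Omega\left(m\Delta\rho_{m-1,n}-n\rho_{m,n-1}\Delta\right). \tag{A.1}
$$

These are hierarchical equations of motion. The dominance of their diagonal part has also been used to analyze their spectrum and truncations [16]. For $r>0$, let $\mathcal B_r$ be the Hilbert space of sequences with

$$
\|\rho\|_r^2=\sum_{m,n}\frac{r^{m+n}}{m!\,n!}\|\rho_{mn}\|_{\rm HS}^2<\infty .
$$

The regular operators are those in $\mathcal B_4$.

The first term of (A.1) is a normal sectorial operator with compact resolvent. The other terms are bounded relative to $(1+m+n)^{1/2}$, so their bound relative to the first is zero. Hence (A.1) generates an analytic semigroup on each $\mathcal B_r$, compact for $t>0$ [17]. The spectrum is discrete, with finitely many eigenvalues to the right of any vertical line, and it determines the decay rates. The generator has a fixed domain and depends analytically on the parameters.

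The spaces $\mathcal B_r$ are nested and dense in one another. Their finite-rank spectral projections agree on a dense subspace and thus have the same ranges. The spectrum is therefore independent of $r$, and all generalized eigenvectors lie in $\mathcal B_\infty=\bigcap_r\mathcal B_r$.

For $r>2$, the operator is recovered from its moments by

$$
\langle m|\rho|n\rangle=\frac1{\sqrt{m!\,n!}}\sum_{l\ge0}\frac{(-1)^l}{l!}\rho_{m+l,n+l},\qquad
\|\langle m|\rho|n\rangle\|_{\rm HS}\le C_r\Big(\frac2r\Big)^{(m+n)/2}\|\rho\|_r. \tag{A.2}
$$

The bound uses $\binom{m+l}{l}\le2^{m+l}$. Thus $\mathcal B_r$ embeds continuously and densely in the trace class. Its elements lie in the domain of the generator of the minimal Lindblad semigroup, which is the sum over photon-counting records [18]. The two evolutions coincide, since they solve the same Cauchy problem. Equation (A.1) conserves ${\rm tr}\,\rho_{00}$, so the Lindblad semigroup preserves the trace.

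Trace-norm contractivity excludes eigenvalues with positive real part and Jordan blocks on the imaginary axis. Time averages of regular states therefore converge to steady states in the finite-dimensional space $\ker\mathcal L$. By density and contractivity, every stationary trace-class operator belongs to this space, and hence to $\mathcal B_\infty$.

Let $\mathcal D$ be the space of vectors with $\|R^{\hat n}\psi\|<\infty$ for all $R>0$. By (A.2), the matrix elements of a steady state decrease faster than any exponential, and its range lies in $\mathcal D$. Suppose that $A$, $B$ and their adjoints map $\mathcal D$ continuously to itself. Their stationary expectations then converge absolutely, and

$$
\langle\mathcal L^\dagger A\rangle=0,\qquad
\mathcal L^\dagger(AB)=(\mathcal L^\dagger A)B+A\,\mathcal L^\dagger B+2\kappa[A,a^\dagger][a,B]. \tag{A.3}
$$

Finally, put $M_k=\langle a^{\dagger k}a^k\rangle$ in a steady state. The trace of (A.1) at $m=n=k$ and the Cauchy–Schwarz inequality give $\kappa M_k\le\Omega\|\Delta\|\sqrt{M_kM_{k-1}}$. Consequently,

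$$
M_k\le(\Omega\|\Delta\|/\kappa)^{2k},\qquad
\langle2^{\hat n}\rangle=\sum_k\frac{M_k}{k!}\le e^{\Omega^2\|\Delta\|^2/\kappa^2}. \tag{A.4}
$$

## B. Classification of the steady states

As in Refs. [8,9], we study subspaces invariant under the jump operator and the effective Hamiltonian

$$
H_{\rm eff}=\zeta a^\dagger a-\Omega(a+a^\dagger)\Delta+h,\qquad\zeta=\delta-i\kappa .
$$

Let $\mathfrak A$ be the unital algebra generated by $a$ and $H_{\rm eff}$, without adjoints or closure. Let $\mathcal A$ be the unital algebra generated by $h$ and $\Delta$; it is a direct sum of full matrix algebras. Let $\mathcal W$ denote the polynomials in $a$ and $a^\dagger$.

### I. Generating the creation operator

**Lemma 1.** *If $\mathcal A_1$ is a summand of $\mathcal A$ of matrix size at least two, then $\mathcal W\otimes\mathcal A_1\subset\mathfrak A$.*

*Proof.* Since $[a,H_{\rm eff}]=\zeta a-\Omega\Delta$, the algebra $\mathfrak A$ contains $\Delta$ and its spectral projectors $Q_\mu$. It therefore contains

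$$
Y_\mu=Q_\mu(H_{\rm eff}+\Omega\Delta a)Q_\mu=a^\dagger(\zeta a-\Omega\mu)Q_\mu+Q_\mu hQ_\mu .
$$

For $\mu\ne\nu$, it also contains $T=Q_\mu hQ_\nu=Q_\mu H_{\rm eff}Q_\nu$ and $T^\dagger$. The pseudoinverse $T^+$ is a polynomial in $T^\dagger T$ times $T^\dagger$. Hence $T^+$ and the projector $E=T^+T\le Q_\nu$ lie in both $\mathfrak A$ and $\mathcal A$.

The operator $Y_\mu T-TY_\nu$ equals $\Omega(\nu-\mu)a^\dagger T$ plus an atomic operator. Multiplying by $T^+$ on the left and $E$ on the right gives

$$
R=a^\dagger E+C\in\mathfrak A
$$

for some atomic $C=ECE$. We show that $C\in\mathfrak A$.

Put $Y=EY_\nu E$ and $h'=EhE$. Then

$$
Y-R(\zeta a-\Omega\nu)=h'-C(\zeta a-\Omega\nu)\in\mathfrak A .
$$

The commutator of $R$ with this element is $\zeta C-[h',C]$, which thus lies in $\mathfrak A$. The atomic elements $B=EBE$ of $\mathfrak A$ are preserved by ${\rm ad}_{h'}$, because $[h',B]=[Y,B]$. Now ${\rm ad}_{h'}$ has real spectrum and $\zeta$ is not real. The inverse of $\zeta-{\rm ad}_{h'}$ therefore exists and is a polynomial in ${\rm ad}_{h'}$. It follows that $C\in\mathfrak A$. Hence $a^\dagger E\in\mathfrak A$ and $\mathcal W\otimes E\subset\mathfrak A$.

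Let $\mathcal I=\{B\in\mathcal A:\mathcal W\otimes B\subset\mathfrak A\}$. This space is stable under multiplication by $\Delta$ on either side. For $f\in\mathcal W$,

$$
f\,hB=H_{\rm eff}\,fB-\zeta a^\dagger a f\,B+\Omega(a+a^\dagger)f\,\Delta B .
$$

So $\mathcal I$ is stable under left multiplication by $h$, and likewise under right multiplication. It is thus an ideal of $\mathcal A$. It contains every $T=TE$, and hence $[h,\Delta]$. This commutator is nonzero in $\mathcal A_1$, so $\mathcal A_1\subset\mathcal I$. ∎

### II. Proof of Theorem 1

**Lemma 2.** *If $\mathcal S$ is the support of a steady state $\rho$, then $\mathcal S\cap\mathcal D$ is dense in $\mathcal S$ and invariant under $\mathfrak A$.*

*Proof.* Density follows from ${\rm Ran}\,\rho\subset\mathcal D$. For $\psi\in{\rm Ran}\,\rho$, we have $|\psi\rangle\langle\psi|\le C\rho$, and the evolution preserves this inequality. By continuity, every state supported in $\mathcal S$ stays supported there. For $\psi\in\mathcal S\cap\mathcal D$, the derivative $\mathcal L(|\psi\rangle\langle\psi|)$ is then supported in $\mathcal S$. Its compression to $\mathcal S^\perp$ gives $a\psi\in\mathcal S$. Its off-diagonal part then gives $H_{\rm eff}\psi\in\mathcal S$. ∎

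We also use the standard fact that the positive and negative parts $Y_\pm$ of a stationary Hermitian operator $Y$ are stationary. Indeed, their images are positive, have difference $Y$, and have total trace $\|Y\|_1$. These properties characterize $Y_\pm$.

*Part (a).* Existence was shown in Sec. A. If $\dim V_\alpha=1$, the hierarchy (A.1) is triangular, and $\rho_{00}$ determines the stationary solution.

Suppose $\dim V_\alpha\ge2$. By the two lemmas, $\mathcal S\cap\mathcal D$ is invariant under $\mathcal W\otimes{\rm End}(V_\alpha)$. Take a nonzero $\psi$ in it. The power series of $e^{it\hat n}\psi$ converges, so this vector lies in $\mathcal S$. Fourier integration shows that each component of $\psi$ with fixed photon number lies in $\mathcal S$. Applying $\mathcal W\otimes{\rm End}(V_\alpha)$ to a nonzero component produces every vector with bounded photon number. Every steady state is therefore faithful.

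If there were two steady states, the positive and negative parts of their difference would give steady states with orthogonal supports. This contradicts faithfulness.

*Part (b).* If the pairs are equivalent, the block is isomorphic to a diagonal block shifted by $i\theta$, and (a) gives a simple eigenvalue.

Suppose they are inequivalent, and let $\sigma$ be an eigenvector with eigenvalue $i\theta$. Consider the auxiliary system $(h_\alpha+\theta,\Delta_\alpha)\oplus(h_\beta,\Delta_\beta)$, using two copies of the space if $\alpha=\beta$. In this system $Y=\sigma+\sigma^\dagger$ is stationary and off-diagonal.

If both summands are one-dimensional with the same value of $\Delta$, the block is triangular. Its diagonal entries $-i(h_\alpha+\theta-h_\beta)-mz-n\bar z$ are all nonzero, so $\sigma=0$.

In every other case, the projectors onto the two summands lie in $\mathfrak A$, either by Lemma 1 or because they are spectral projectors of $\Delta$. By Lemma 2 they preserve the supports of $Y_\pm$. Then ${\rm sgn}\,Y$ is block diagonal, and $\|Y\|_1={\rm tr}(Y\,{\rm sgn}\,Y)=0$.

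The gap follows from Sec. A. The dimension formula follows from (b) at $\theta=0$ and Schur's lemma. ∎

### III. Proof of Theorem 2

At $U=0$, Eq. (3) gives ${\rm ad}_h^{2n}\Delta=2\sum_j\omega_j^{2n}S_j^x$. The $\omega_j^2$ are distinct, so inverting a Vandermonde matrix shows that each $S_j^x$ lies in $\mathcal A$. Commutators give $S_j^y$ and $S_j^z$, and the Casimir operators give the $P_K$. Hence

$$
\mathcal A=\bigoplus_K{\rm End}(V_K),\qquad\dim V_K=\prod_j(m_j+1)\ge2 . \tag{B.1}
$$

The sectors are irreducible and pairwise inequivalent. Since $h$ is traceless in each sector, no equivalence with $\theta\ne0$ is possible. Theorem 1 gives the steady states and exponential convergence of regular states. Density and contractivity give convergence of all states. ∎

## C. The transition in the exact steady state

We prove Theorem 3. Complex conjugation, followed by $a\to-a$ and $b_l\to(-1)^lb_l$, changes $\delta$ to $-\delta$ and preserves $K$ and $\hat n$. We may thus assume $\delta>0$.

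Expectations refer to $\rho_K$, and $\|B\|_\rho=\langle B^\dagger B\rangle^{1/2}$. Constants are independent of $N$. Put

$$
c=\delta^2+\kappa^2,\qquad\lambda=2\sqrt2\,\Omega=\sqrt{8g^2/N},\qquad v=\delta p-\kappa x,\qquad S^x=\Delta/2 .
$$

### I. Exact equations of motion

The macroscopic variables are $Z=(q,w,\mathbf s_1,\dots,\mathbf s_M)$, with $q=\lambda x$, $w=\lambda v$ and $\mathbf s_j=\lambda^2\mathbf S_j$. They obey $\mathcal L^\dagger Z=\mathcal V(Z)$, where $\mathcal V$ is the mean-field vector field

$$
\dot q=w,\quad\dot w=\delta\sum_js_j^x-cq-2\kappa w,\quad
\dot s_j^x=-\omega_js_j^y,\quad\dot s_j^y=\omega_js_j^x+qs_j^z,\quad\dot s_j^z=-qs_j^y .
$$

Deviations from its fixed points are measured by the Hermitian operators $\xi=(v,F,y_j,u_j)$, where

$$
F=\delta\lambda S^x-cx,\qquad y_j=\lambda S_j^y,\qquad u_j=\lambda(\omega_jS_j^x+qS_j^z).
$$

The components of $\lambda\xi$ are polynomials in $Z$. Their common zeros are exactly the fixed points of $\mathcal V$. By (A.3),

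$$
\begin{aligned}
\mathcal L^\dagger v&=F-2\kappa v,&\qquad\mathcal L^\dagger F&=-cv-\delta\sum_j\omega_jy_j,\\
\mathcal L^\dagger y_j&=u_j,&\mathcal L^\dagger u_j&=-(\omega_j^2+q^2)y_j+s_j^zv .
\end{aligned}\tag{C.1}
$$

We abbreviate these identities as $\mathcal L^\dagger\xi=A(Z)\xi$. The commutators with $a$ are bounded uniformly in $N$:

$$
\sqrt2\,[a,\xi]=(i\delta-\kappa,\ -c,\ 0,\ s_j^z). \tag{C.2}
$$

For the sum rule, (A.3) gives

$$
\mathcal L^\dagger v^2=\{v,F\}-4\kappa v^2+\kappa c,\qquad
\mathcal L^\dagger x^2=\{x,v\}+\kappa,\qquad
\mathcal L^\dagger(h-\lambda xS^x)=-\lambda vS^x .
$$

Combining these identities, we find

$$
\mathcal L^\dagger\Big(\frac{v^2+cx^2}{2\delta}+h-\lambda xS^x\Big)=\frac\kappa\delta\,(c-2v^2).
$$

Its stationary expectation is Eq. (7). This computation holds for any $h$.

### II. Uniform bound on the fluctuations

There is a constant $R$ such that, for every fixed polynomial $f$ in $Z$ and every component $Z_i$,

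$$
\|Z_if\|_\rho\le R\|f\|_\rho+O(e^{-c'N}),\qquad c'>0. \tag{C.3}
$$

To see this, insert the projector onto $\hat n\le R_0N$ and its complement between $Z_i$ and $f$. On the range of the first, $Z_i$ is uniformly bounded. Since $f$ changes $\hat n$ by a bounded amount, the second term involves only the tail $\hat n>R_0N-\deg f$ of the state. This tail is exponentially small for large $R_0$, because (A.4) gives $\langle2^{\hat n}\rangle\le e^{g^2N/\kappa^2}$. Dividing by $\lambda$ shows that (C.3) also holds with $f$ replaced by $f$ times a fixed linear combination of the $\xi_b$.

**Lemma 3.** *The norms $\|\xi_b\|_\rho$ are bounded uniformly in $N$.*

*Proof.* Suppose $\Lambda=\max_b\|\xi_b\|_\rho\to\infty$ along a subsequence. Call an operator *small* if its norm $\|\cdot\|_\rho$ is $o(\Lambda)$.

Let $B$ and $B'$ be fixed real linear combinations of the $\xi_b$. Equations (C.1) and (C.3) give $\|\mathcal L^\dagger B'\|_\rho=O(\Lambda)$. Stationarity of $BB'$, together with (C.2), then gives

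$$
|\langle(\mathcal L^\dagger B)B'\rangle|\le C\left(\Lambda\|B\|_\rho+1\right).
$$

If $B$ and $\mathcal L^\dagger B-B'$ are small, it follows that $\|B'\|_\rho^2=o(\Lambda^2)$. So $B'$ is small as well.

By Eq. (7), $v$ is small. The first two equations in (C.1) show in turn that $F$ and $\sum_j\omega_jy_j$ are small. Define $Y_n=\sum_j\omega_j^{2n+1}y_j$ and $T_n=\sum_j\omega_j^{2n+1}u_j$. Then

$$
\mathcal L^\dagger Y_n=T_n,\qquad
\mathcal L^\dagger T_n=-Y_{n+1}-q^2Y_n+\sum_j\omega_j^{2n+1}s_j^z\,v .
$$

By induction and (C.3), $Y_n$ and $T_n$ are small for $0\le n<M$. Vandermonde inversion makes every $y_j$ and $u_j$ small. This contradicts the definition of $\Lambda$. ∎

### III. Limiting measures

For a commutative polynomial $\chi(Z)$, let $\hat\chi$ be any operator ordering. Two orderings differ by $\lambda^2$ times a polynomial with bounded coefficients. By (C.3), Lemma 3 and a diagonal argument, every subsequence has a further subsequence along which all the limits

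$$
\lim\langle\hat\chi\rangle=\int\chi\,d\mathfrak m,\qquad
\lim\langle\xi_b\hat\chi\xi_{b'}\rangle=\int\chi\,d\Sigma_{bb'} \tag{C.4}
$$

exist and are independent of the ordering. Here $\mathfrak m$ is a probability measure and $\Sigma$ is a finite positive matrix-valued measure, both supported in the cube $|Z_i|\le R$.

To justify the integral representation, let $\eta$ be $1$ or a fixed complex combination of the $\xi_b$. The functional $\phi(\chi)=\lim\langle\eta^\dagger\hat\chi\eta\rangle$ satisfies $\phi(|\chi|^2)\ge0$ and $\phi(Z_i^2|\chi|^2)\le R^2\phi(|\chi|^2)$. In its GNS representation, the $Z_i$ are commuting bounded self-adjoint operators. The spectral theorem provides the measure, and polarization gives the entries $\Sigma_{bb'}$.

Lemma 3 gives $\|\lambda\xi_b\|_\rho\to0$, so $\mathfrak m$ is supported on fixed points. The Casimir operators give $|\mathbf s_j|=4g^2f_j$ on its support. With $\varepsilon_j=\sqrt{\omega_j^2+q^2}$, the possible points are

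$$
w=0,\qquad\mathbf s_j=\sigma_j\frac{4g^2f_j}{\varepsilon_j}(q,0,-\omega_j),\qquad
q\Big(c-4g^2\delta\sum_j\frac{\sigma_jf_j}{\varepsilon_j}\Big)=0, \tag{C.5}
$$

where $\sigma_j=\pm1$. There are finitely many, because the bracket is real analytic in $q$ and tends to $c>0$ at infinity.

### IV. Exclusion of unstable fixed points

**Lemma 4.** *If $Z_*$ is a fixed point and $A(Z_*)$ has an eigenvalue $\mu$ with ${\rm Re}\,\mu>0$, then $\mathfrak m(\{Z_*\})=0$.*

*Proof.* Let $\ell$ be a corresponding left eigenvector. Its components satisfy

$$
\mu\ell_v=-2\kappa\ell_v-c\ell_F+\sum_js_j^z\ell_{u_j},\qquad\mu\ell_F=\ell_v,
$$

$$
\mu\ell_{y_j}=-\delta\omega_j\ell_F-\varepsilon_j^2\ell_{u_j},\qquad\mu\ell_{u_j}=\ell_{y_j}.
$$

If $\ell_v=0$, then $\ell_F=0$ and $(\mu^2+\varepsilon_j^2)\ell_{u_j}=0$, which forces $\ell=0$. Hence $\ell_v\ne0$.

Set $\eta=\sum_b\ell_b\xi_b$ and $d(Z)=[a,\eta]$. Equation (C.2) and the first eigenvector equation give

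$$
\sqrt2\,d(Z_*)=(\mu+\kappa+i\delta)\,\ell_v\ne0 .
$$

Moreover, $\mathcal L^\dagger\eta=\mu\eta+\sum_br_b(Z)\xi_b$, where the polynomials $r_b$ vanish at $Z_*$.

Apply (A.3) to $\eta^\dagger\hat\chi\eta$. We have $\mathcal L^\dagger\hat\chi=\widehat{\mathcal V\cdot\nabla\chi}$ up to $\lambda^2$ times a polynomial. The commutators of $\hat\chi$ with $a$ and $a^\dagger$ are $\lambda$ times polynomials. All terms carrying these powers of $\lambda$ vanish in the limit, by (C.3) and Lemma 3. With $\Sigma_\eta=\sum\bar\ell_b\ell_{b'}\Sigma_{bb'}\ge0$, we obtain

$$
0=\int\left(2\,{\rm Re}\,\mu\;\chi+\mathcal V\cdot\nabla\chi\right)d\Sigma_\eta
+\sum_{b,b'}\int\chi\,(\bar r_b\ell_{b'}+\bar\ell_br_{b'})\,d\Sigma_{bb'}
+2\kappa\int\chi\,|d|^2\,d\mathfrak m .
$$

By polynomial approximation on the cube, this identity holds for all $C^1$ functions $\chi$.

Choose $\chi(Z)=\chi_0((Z-Z_*)/\epsilon)$, with $\chi_0$ smooth, compactly supported and equal to one near zero. Since $\mathcal V(Z_*)=0$, the functions $\mathcal V\cdot\nabla\chi$ are uniformly bounded and tend pointwise to zero as $\epsilon\to0$. Dominated convergence gives

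$$
0=2\,{\rm Re}\,\mu\;\Sigma_\eta(\{Z_*\})+2\kappa|d(Z_*)|^2\,\mathfrak m(\{Z_*\}).
$$

Both terms are nonnegative, and the claim follows. ∎

It remains to identify the fixed points that survive. The characteristic polynomial of $A$ is

$$
\Phi(\mu)=\Big[\mu^2+2\kappa\mu+c+\delta\sum_j\frac{\omega_js_j^z}{\mu^2+\varepsilon_j^2}\Big]\prod_j(\mu^2+\varepsilon_j^2).
$$

Suppose it has no root with positive real part. If $s_j^z\ne0$, then $\Phi(i\varepsilon_j)\ne0$, because the $\varepsilon_j$ are distinct. Summing over the roots $\mu_r$, we find

$$
0\le\sum_r{\rm Re}\frac1{i\varepsilon_j-\mu_r}
={\rm Re}\frac{\Phi'(i\varepsilon_j)}{\Phi(i\varepsilon_j)}
=-\frac{4\kappa\varepsilon_j^2}{\delta\omega_js_j^z}.
$$

In the last step, $\Phi(i\varepsilon_j)$ is real, and only the odd part $2\kappa\mu\prod_i(\mu^2+\varepsilon_i^2)$ contributes to ${\rm Re}\,\Phi'(i\varepsilon_j)$. Thus $s_j^z<0$, which means $\sigma_j=1$ whenever $f_j>0$.

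Equation (C.5) now leaves only $q=0$ for $g\le g_c$. For $g>g_c$ it leaves $q=0$ and $q=\pm q_*$. At $q=0$,

$$
\Phi(0)=c\,(1-g^2/g_c^2)\prod_j\omega_j^2 .
$$

This is negative for $g>g_c$, so $\Phi$ has a positive root and Lemma 4 excludes the point. In both cases, $\mathfrak m$ is supported on $w=0$, $q^2=q_*^2$.

Finally,

$$
\frac{\hat n}{N}=\frac{q^2+(w+\kappa q)^2/\delta^2-\lambda^2}{16g^2}.
$$

By (C.4), all its moments converge to those of the constant in Eq. (6). The limit is the same for every subsequence, which proves Theorem 3. ∎

## D. Dissipative freezing

### I. Photon numbers separate the sectors

Let $\bar n_K={\rm tr}(\hat n\rho_K)$. The zero eigenvalue is simple and isolated in each sector. By Sec. A, $\bar n_K$ is therefore real analytic on the connected set $\delta\in\mathbb R$, $\kappa>0$, $\Omega>0$. We show that these functions are pairwise different by evaluating them at $\delta=0$ and small $\Omega$.

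At $\delta=0$, the stationary matrices $R_k=\sum_m\binom km\rho_{m,k-m}$ obey

$$
0=-\kappa kR_k-i[h,R_k]+i\Omega[\Delta,R_{k+1}+kR_{k-1}].
$$

Take the Hilbert–Schmidt product with $R_k/k!$ and sum over $k$. The sums converge because $\rho_K\in\mathcal B_\infty$. The commutator terms add up to an imaginary number, so $R_k=0$ for all $k\ge1$. The equations for $k=0,1$ then show that $\rho_{00}$ commutes with $h$ and $\Delta$. Hence $\rho_{00}=P_K/\dim V_K$.

By (A.4), $\rho_{20}$ and $\rho_{11}$ are $O(\Omega^2)$. The $(1,0)$ equation of (A.1) gives

$$
\rho_{10}=i\Omega(\kappa+i\,{\rm ad}_h)^{-1}(\Delta\rho_{00})+O(\Omega^3).
$$

Insert this into the trace of the $(1,1)$ equation and use ${\rm tr}[\rho_{00}(2S_j^x)^2]=m_j(m_j+2)/3$. The result is

$$
\bar n_K=\frac{\Omega^2}{3}\sum_j\frac{m_j(m_j+2)}{\kappa^2+\omega_j^2}+O(\Omega^4). \tag{D.1}
$$

The poles in $\kappa^2$ are distinct, so the leading coefficient, as a function of $\kappa$, determines $K$. Each difference $\bar n_K-\bar n_{K'}$ is thus a nonzero analytic function. The union of their zero sets is closed and has measure zero.

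### II. Proof of Theorem 4

Let $\mathcal N_t$ be the number of photons counted up to time $t$, and put $\mathcal J\rho=\Gamma a\rho a^\dagger$. This map sends $\rho_{mn}$ to $\Gamma\rho_{m+1,n+1}$, so it is bounded from $\mathcal B_{r'}$ to $\mathcal B_r$ whenever $r'>r$. For an initial state in sector $K$ with bounded photon number, the photodetection formulas read

$$
\mathbb E\,\mathcal N_t=\int_0^t{\rm tr}[\mathcal J\rho(s)]\,ds,\qquad
\mathbb E\,\mathcal N_t(\mathcal N_t-1)=2\int_{0<s'<s<t}{\rm tr}\big[\mathcal Je^{(s-s')\mathcal L}\mathcal J\rho(s')\big]\,ds'\,ds .
$$

Exponential convergence gives a mean $\Gamma\bar n_Kt+O(1)$ and a variance $O(t)$. Thus $\mathcal N_t/t\to\Gamma\bar n_K$ in probability. The same holds for every initial state in the sector, because the trace distance of two states bounds the total variation distance of their records.

Both $a$ and $H_{\rm eff}$ commute with every $P_K$. For a general initial state, the law of the record is therefore a mixture of sector laws with weights ${\rm tr}(P_K\rho)$. The quantity ${\rm tr}[P_K\rho_c(t)]$ is the posterior probability of the label $K$ given the record up to time $t$. If the $\bar n_K$ are distinct, the infinite record determines this label almost surely. By martingale convergence, the posterior probabilities converge almost surely to its indicator. ∎

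## E. Breaking of the strong symmetry

### I. The interaction connects all sectors

Join two distinct sectors by an edge if $P_{K'}DP_K\ne0$.

**Lemma 5.** *For $N\ge2$, this graph is connected.*

*Proof.* Place two atoms in the modes $e_i,e_j$, and place all the others in odd-site modes. Consider the matrix element of $D$ to the state with the same odd-site occupations and a different pair $e_{i'},e_{j'}$. The odd-site part of $D$ contributes nothing, because the two even-site states are orthogonal.

Let $c_Q(r)=\cos[2\pi Qr/(L+1)]$. Writing each product of two sines as a difference of cosines, the matrix element is a positive multiple of

$$
\sum_{r\in\mathbb Z_{L+1}}\big[c_{i-j}(r)-c_{i+j}(r)\big]\big[c_{i'-j'}(r)-c_{i'+j'}(r)\big]. \tag{E.1}
$$

Write $[Q]\in\{0,\dots,M\}$ for the class of $Q$ modulo $L+1$ and up to sign. The functions $c_Q$ of different classes are orthogonal. Since $L+1$ is odd, the map

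$$
\{i,j\}\longmapsto\{[i-j],[i+j]\}
$$

is a bijection from unordered pairs of mode labels, with repetition allowed, to two-element subsets of $\{0,\dots,M\}$. Its inverse is $\{Q,Q'\}\mapsto\{[(Q+Q')/2],[(Q-Q')/2]\}$, with division modulo $L+1$.

The sum (E.1) is nonzero whenever the two subsets share exactly one element. Any two subsets are linked by such steps. We can therefore change the labels of two atoms arbitrarily while keeping all other labels fixed. Repeating this connects any two sectors. ∎

*Proof of Theorem 5(a).* The interaction commutes with $\Delta$, whereas hopping changes $\Delta$ by $\pm2$. Hence

$$
\sum_\mu Q_\mu hQ_\mu=UD .
$$

For every $U\ne0$, the algebra $\mathcal A$ thus contains $D$ and $H_{\rm kin}$ separately. In particular, it contains the algebra (B.1), so each invariant subspace is a sum of sectors. By Lemma 5, only the zero space and the whole space are invariant. The pair $(h,\Delta)$ is irreducible, and $h+\theta$ cannot be equivalent to $h$ for $\theta\neq0$. Theorem 1 applies. ∎

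### II. Effective rates

Write $\mathcal L=\mathcal L_0+U\mathcal L_1$, where $\mathcal L_1=-i[D,\cdot\,]$ is bounded on $\mathcal B_r$. By Theorem 2, zero is an isolated semisimple eigenvalue of $\mathcal L_0$, with projection $\Pi\rho=\sum_K{\rm tr}(P_K\rho)\rho_K$. Also $\Pi\mathcal L_1\Pi=0$.

By analytic perturbation theory [17], the restriction of $\mathcal L$ to the perturbed spectral subspace is similar to $U^2W+O(U^3)$. The similarity tends to the identity as $U\to0$, and

$$
W=\int_0^\infty\Pi\mathcal L_1e^{t\mathcal L_0}\mathcal L_1\Pi\,dt .
$$

The complementary part of the semigroup decays exponentially, uniformly for small $U$. This proves Eq. (8) for regular states, and by density for all states.

The columns of $W$ sum to zero. For $K'\ne K$ and $B=P_{K'}DP_K$,

$$
W_{K'K}=2\,{\rm Re}\int_0^\infty{\rm tr}\big[B^\dagger e^{t\mathcal L_0}(B\rho_K)\big]\,dt . \tag{E.2}
$$

### III. Strict positivity of the rates

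**Lemma 6.** *If $B\ne0$, then $W_{K'K}>0$.*

*Proof.* The $(K',K)$ block decays exponentially in every $\mathcal B_r$. On this block, the functional $\sigma\mapsto\int_0^\infty{\rm tr}(B^\dagger e^{t\mathcal L_0}\sigma)\,dt$ is therefore bounded for every $r>0$. It can be written as ${\rm tr}(G^\dagger\sigma)$, with

$$
G=\sum_{m,n}G_{mn}\,a^{\dagger m}a^n,\qquad
\|G_{mn}\|\le C_r\frac{r^{(m+n)/2}}{\sqrt{m!\,n!}}\quad\text{for all }r>0 .
$$

The binomial theorem gives

$$
\|R^{\hat n}a^k\psi\|\le\sqrt{k!}\,\|(1+R^2)^{\hat n/2}\psi\|,\qquad
\|R^{\hat n}a^{\dagger k}\psi\|\le\sqrt{k!}\,(\sqrt2R)^k\|(\sqrt2R)^{\hat n}\psi\| .
$$

Choosing $r$ small for each $R$ shows that $G$ and $G^\dagger$ map $\mathcal D$ continuously to itself. By construction, $\mathcal L_0^\dagger G=-B$. Applying (A.3) to $G^\dagger G$ turns (E.2) into

$$
W_{K'K}={\rm tr}\big[\rho_K(G^\dagger B+B^\dagger G)\big]
=2\kappa\,{\rm tr}\big(\rho_K[a,G]^\dagger[a,G]\big)\ge0 .
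$$

Suppose this vanishes. Then $\rho_K^{1/2}[a,G]^\dagger\psi=0$ for all $\psi\in\mathcal D$, and faithfulness of $\rho_K$ gives $[a,G]=0$. Thus $G=G(a)$ for an entire matrix-valued function $G(\alpha)$.

Take the expectation of $\mathcal L_0^\dagger G=-B$ in the cavity coherent state $|\alpha\rangle$:

$$
i[H_{\rm kin},G(\alpha)]-G'(\alpha)(z\alpha-i\Omega\Delta)-i\Omega(\alpha+\bar\alpha)[\Delta,G(\alpha)]=-B .
$$

Differentiating with respect to $\bar\alpha$ gives $[\Delta,G(\alpha)]=0$. Now multiply by $Q_\mu$ on both sides. Since $Q_\mu H_{\rm kin}Q_\mu=0$, we obtain

$$
(z\alpha-i\Omega\mu)\,Q_\mu G'(\alpha)Q_\mu=Q_\mu BQ_\mu .
$$

At $\alpha=i\Omega\mu/z$ the left side vanishes. Hence $Q_\mu BQ_\mu=0$ for every $\mu$. As $B$ commutes with $\Delta$, this means $B=0$. ∎

By Lemmas 5 and 6, $W$ generates an irreducible Markov chain. Its zero eigenvalue is simple, and its other eigenvalues have negative real parts. The eigenvalues of $\mathcal L$ near zero equal $U^2$ times those of $W$, up to $o(U^2)$. This completes the proof of Theorem 5(b). ∎
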